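\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ot}{\widetilde O}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\stm}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\prf}{\smallskip\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\square$\smallskip}

\begin{document}

\title{Stability of single- and double-charge discrete vortex solitons\\ in optically-induced photonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the linear stability of the basic {\em discrete vortex solitons} with the marginal phase step $\pi/2$ in the continuous saturable model of a square photonic lattice, for any lattice intensity and a sufficiently large bias field. The result covers the four-lobe vortex on every square of lattice sites. It also covers the eight-lobe {\em double-charge} vortex, which is unstable in the discrete nonlinear Schr\"odinger equation.
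\end{abstract}

\maketitle

A periodic modulation of the refractive index can hold together light patterns that would break up in a uniform medium. Photorefractive crystals are well suited to the study of this effect, because the lattice is written by light and its strength is set by a bias field~\cite{efrem}. The best known example is a ring beam with a phase dislocation. In a uniform self-focusing medium it splits into filaments~\cite{firth}, but on a lattice it was predicted to survive as a {\em discrete vortex soliton}~\cite{mk,cont}. Neshev {\em et al.}~\cite{neshev} and Fleischer {\em et al.}~\cite{fleischer} observed such states. They consist of four lobes whose phases advance in steps of $\pi/2$.

In the continuous model of these experiments, the evidence for stability has been numerical. Yang~\cite{yang} computed a stability region of the four-lobe vortex and found that it grows with the bias. Sakaguchi and Malomed~\cite{sm} found that rings of lobes are stable when the phase step exceeds $\pi/2$ and unstable when it is smaller. The observed vortices lie exactly on this border, where the leading restoring force between the phases vanishes. Ref.~\cite{sm} reported a very weak instability of the four-lobe state in a Kerr lattice and left the marginal case open.

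Analytical results on the marginal case concern the discrete nonlinear Schr\"odinger (DNLS) equation at weak coupling. There the four-site vortices are stable, whereas the double-charge vortex on the eight sites around an empty site has a real unstable eigenvalue~\cite{pkf,kp}, in agreement with the earlier computations~\cite{mk}. Stable double-charge vortices have therefore been sought by removing the central site~\cite{inert}, by stretching the contour into a rhombus~\cite{rhomb}, or by using a hexagonal lattice~\cite{hex}. It is also known that longer-range couplings, added to the DNLS equation as free parameters, can change the stability of vortices~\cite{nnn}.

This Letter decides the stability of both marginal vortices in the continuous model at large bias, without a tight-binding approximation. We prove that the four-lobe vortex is linearly stable on every square of lattice sites. We also prove that the compact eight-lobe vortex of charge two is {\em linearly stable in the perfect square lattice}, contrary to the DNLS prediction. Its stabilization comes from small displacements of the lobes inside their wells, a degree of freedom that discrete models lack. We use the semiclassical construction of localized states~\cite{fw}, Agmon's decay estimates~\cite{agmon}, and the idea of counting negative-energy modes~\cite{kks}.

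As in Ref.~\cite{neshev}, the probe beam obeys
\begin{equation}
\label{model}
i\frac{\partial u}{\partial z}+\frac12\Delta_\perp u-\frac{V_0u}{1+I_g+|u|^2}=0,
\end{equation}
where $V_0$ is proportional to the bias and $I_g$ is a square lattice of period $d$. Let $x=(x_1,x_2)$ be the position measured from a lattice site in units of $d$. The sites then form $\Z^2$, and $I_g=I_0\cos^2\pi x_1\cos^2\pi x_2$. Put
\[
h=\frac{1}{d\sqrt{2V_0}},\quad y=\frac xh,\quad t=V_0z,\quad u=e^{-iEt}\psi(y,t).
\]
Equation~(\ref{model}) becomes
\begin{equation}
\label{nls}
i\psi_t=\cF(\psi):=-\Delta\psi+g(hy,|\psi|^2)\psi,
\end{equation}
with $g(x,s)=[1+I_g(x)+s]^{-1}-E$. We fix
\begin{equation}
\label{range}
I_0>0,\qquad 0<E<(1+I_0)^{-1}.
\end{equation}
No localized stationary state exists for $E\le0$, and the upper bound is the limit of the edge of the semi-infinite gap as $h\to0$. Write $g=V-f$ with $V(x)=g(x,0)$. Then $\mu^2\le V\le1$, where $\mu=\sqrt{V(0)}>0$, and $0\le f\le s$, $0<f_s\le1$.

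We use the real scalar product $\ip uv={\rm Re}\int\bar uv\,dy$ and its norm $\|\cdot\|$. A small perturbation of a stationary state $\phi$ obeys $v_t=Av$, where
\begin{gather*}
A=-iH,\qquad H=-\Delta+V-B(\phi),\\
B(\phi)v=fv+2f_s\,\phi\,{\rm Re}(\bar\phi v),
\end{gather*}
and $f,f_s$ are evaluated at $(hy,|\phi|^2)$. The operator $H$ is self-adjoint, the energy $\ip{Hv}{v}$ is conserved, and $H(i\phi)=0$. We call $\phi$ {\em linearly stable} if
\begin{equation}
\label{stable}
\sup_{t\in\R}\,\inf_{\alpha\in\R}\|e^{tA}v-i\alpha\phi\|_{H^1}\le C_\phi\|v\|_{H^1}
\end{equation}
for all $v\in H^1$. This excludes unstable eigenvalues, and also any slower growth apart from a drift of the overall phase.

Let $\rho(x,x')$ be the tunnelling (Agmon) distance, that is, the least value of $\int\sqrt V\,|dx|$ over paths from $x$ to $x'$. For a ring of sites $p_1,\dots,p_N$, with indices taken modulo $N$, the {\em contour} consists of shortest paths joining consecutive sites. The {\em charge} is the winding number of the field along the contour.

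\stm{Theorem} {\em Assume (\ref{range}). Let $p_1,\dots,p_N$ be, in counterclockwise order, either

(a) the vertices of any square with vertices in $\Z^2$, or

(b) the eight sites around the origin, with $p_1=(1,0)$.

\noindent For all sufficiently large $V_0$, Eq.~(\ref{nls}) has a stationary solution
\[
\phi=\sum_{j=1}^N i^{\,j}Q(y-p_j/h)+O(h^2)\quad\text{in }H^2,
\]
where $Q$ is the soliton of Lemma~1. It has no zeros on the contour, its charge is $N/4$, and it is linearly stable.

In case (a), let $R$ be the rotation by $\pi/2$ about the center of the square. Then $\phi$ is also orbitally stable in $H^1$ under the nonlinear equation (\ref{nls}), for all distances, among fields with $\psi(Ry)=i\psi(y)$.}
\smallskip

Case (a) includes the off-site vortex of Ref.~\cite{neshev} and the on-site vortex. The symmetric class in the last statement contains the ring-shaped inputs used in the simulations of Ref.~\cite{neshev}. Below, $h$ is small and $c,C$ are positive constants independent of $h$.

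First, we consider the medium without the lattice modulation, which determines the shape of a lobe.

\stm{Lemma 1} {\em The equation $-\Delta Q+g(0,Q^2)Q=0$ has a positive, radial, exponentially decaying solution with the following properties. The operator $L_-=-\Delta+g(0,Q^2)$ is nonnegative, with kernel $\R Q$. The operator $L_+=L_--2f_s(0,Q^2)Q^2$ has exactly one negative eigenvalue, and its kernel is spanned by $\partial_1Q,\partial_2Q$. The radial function $Z_0=-L_+^{-1}Q$ satisfies $\ip{Q}{Z_0}>0$.}

\prf We use sign-counting arguments of the type found in Refs.~\cite{kwong}. Scaling both $Q$ and $y$ by $\sqrt{1+I_0}$ gives
\[
-\Delta q=(n-\omega)q,\qquad n=\frac{q^2}{1+q^2},
\]
where $\omega=1-(1+I_0)E\in(0,1)$. The primitive $W(q)$ of the right side is negative for small $q\neq0$ and positive for large $q$. By Ref.~\cite{bgk} there is a positive decreasing radial solution that minimizes $\int|\nabla q|^2$ among nonzero functions with $\int W(q)=0$. Its linearization
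\[
L=-\Delta+\omega-n-2n(1-n)
\]
is therefore nonnegative on a subspace of codimension one. With $r=|y|$, direct calculation gives
\begin{equation}
\label{ids}
Lq=-2n(1-n)q,\qquad L(rq')=2(n-\omega)q.
\end{equation}
Thus $L$ has exactly one negative eigenvalue. Since $q>0$ and $q'<0$, the claims about $L_-$ and about the nonradial kernel follow from the positivity of ground states.

The function
\[
J(n)=\frac{n-\omega}{n(1-n)}=\frac{1-\omega}{1-n}-\frac\omega n
\]
is strictly increasing. A nonzero radial $v\in\ker L$ would be the second radial eigenfunction, so it would change sign exactly once, say where $n=n_*$. By (\ref{ids}), $\int vqn(1-n)[J(n)-J(n_*)]=0$. This is impossible, because the integrand has one sign.

Let $G$ be the radial solution of $LG=0$ on $r>0$ that decays at infinity. It is singular at the origin, so we may normalize it by $LG=\delta$, and then $G>0$ near the origin. It has at most one zero, since two zeros would give a two-dimensional radial space on which the form of $L$ vanishes. By (\ref{ids}),
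\[
\int Gqn(1-n)=-\frac{q(0)}2,\qquad \int Gq(n-\omega)=0.
\]
Hence $G$ changes sign exactly once, say where $n=n_G$, and
\begin{gather*}
0<\int Gqn(1-n)[J(n)-J(n_G)]=\tfrac12q(0)J(n_G),\\
0<\int Gq(n-n_G)=(\omega-n_G)\int Gq.
\end{gather*}
The first line gives $n_G>\omega$, and the second then gives $\int Gq<0$.

Consequently $v=-L^{-1}q$ has $v(0)>0$. The form of $L$ is negative on the restriction of $v$ to any component of $\{v>0\}$, so this set has only one component. It is therefore $\{q^2>s_0\}$ for some $s_0\ge0$. From (\ref{ids}) and $\ip{q}{q+rq'}=0$ we obtain $\int vqn(1-n)=\|q\|^2/2$ and $\int vq(n^2-\omega)=0$. Since $n(1-n)q^2=n^2$,
\[
0<\int vqn(1-n)(q^2-s_0)=\omega\ip vq-\frac{s_0}{2}\|q\|^2.
\]
Thus $\ip vq>0$.\eop

Next, we place one lobe on the lattice and estimate its tail.

\stm{Lemma 2} {\em Equation~(\ref{nls}) has a positive stationary solution $U=Q+O(h^2)$ in $H^2$, with the symmetries of the square. Let $M=-\Delta+g-2f_sU^2$ be its real linearization. There is a symmetric $Z=Z_0+O(h^2)$ with $MZ=-U$, and $\sigma:=\ip UZ\ge c$. One has $|\nabla U|\le CU$ and $U+|Z|\le Ce^{-c|y|}$. Moreover:

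(i) $\|M\partial_lU\|=O(h^2)$ and $\ip{M\partial_lU}{\partial_mU}=h^2[\beta\delta_{lm}+o(1)]$, with a constant $\beta>0$.

(ii) For every small $\eta>0$ and all sufficiently small $h$,
\[
U+|Z|\le C_\eta\exp\{[\eta-(1-\eta)\rho(0,hy)]/h\}.
\]
Also, $h\ln U(x/h)\to-\rho(0,x)$ locally uniformly in $x$.

(iii) $U(y)\,U(y-p/h)\le C\,U(p/h)$ for all $y$ and all $p\in\Z^2$.}

\prf The real linearization of $\cF$ at $Q$ equals $L_++[V(hy)-V(0)]$, up to an operator of norm $O(h^2)$. The bracket lies between $0$ and $Ch^2|y|^2$. On symmetric functions, the first min-max value is thus below $-c$ and the second is above $c$. The inverse is therefore uniformly bounded from $L^2$ to $H^2$. Since $\|\cF(Q)\|=O(h^2)$, the contraction principle gives $U$, and the same inverse bound gives $Z$.

The operator $-\Delta+g(hy,U^2)\ge L_--Ch^2$ has a positive second min-max value. Its null vector $U$ is therefore its ground state, and $U>0$. Harnack's inequality and interior estimates give $|\nabla U|\le CU$. Exponential decay follows from the maximum principle outside a fixed disc.

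Differentiating the equation for $U$ gives
\begin{equation}
\label{dU}
M\partial_lU=-h\,g_{x_l}(hy,U^2)\,U.
\end{equation}
Here $g_{x_l}=2\pi^2I_0x_l/(1+I_0+s)^2+O(|x|^3)$. This proves (i), with
\[
\beta=-2\pi^2I_0\int\frac{y_1Q\,\partial_1Q}{(1+I_0+Q^2)^2}\,dy>0.
\]

For the upper bound in (ii), mollify $\rho(0,\cdot)$ to a function $\rho_\eta$ with $|\rho_\eta-\rho|\le\eta/2$, $|\nabla\rho_\eta|^2\le(1+\eta)V$ and $|\Delta\rho_\eta|\le C_\eta$. The function $S=\exp[-(1-\eta)\rho_\eta(hy)/h]$ satisfies $(-\Delta+V)S\ge c\eta S$. Outside a disc whose radius depends only on $\eta$, the nonlinear parts of the potentials are smaller than $c\eta/2$. Comparison with $C_\eta e^{\eta/2h}S$ bounds first $U$ and then $Z$.

Let $\Gamma(y,y')$ be the Green function of $-\Delta+V$. Since $U$ is a positive supersolution, Harnack's inequality and the maximum principle give
\begin{equation}
\label{super}
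U(y')\ge c\,U(y)\,\Gamma(y,y'),\qquad |y-y'|\ge1.
\end{equation}
Suppose $V\le m^2$ within distance $2\delta$ of $hy$, where $\mu\le m\le1$. For $1\le r=|y-y'|\le\delta/h$, comparison with the Bessel function $K_0$ gives
\[
2\pi\Gamma(y,y')\ge K_0(mr)-K_0(2m\delta/h)\ge c\sqrt h\,e^{-mr}.
\]
Apply (\ref{super}) along a shortest path from $0$ to $x$, in $O(1/\delta)$ steps of length at most $\delta$. For a step shorter than $h$, use Harnack's inequality. We obtain $h\ln U(x/h)\ge-\rho(0,x)-C\delta-o(1)$ on bounded sets. Letting $\delta\to0$ completes (ii).

Outside a fixed disc,
\[
(-\Delta+V)(U+U^2)=fU-2|\nabla U|^2-(V-2f)U^2\le0.
\]
Hence $U(y)\le C\,\Gamma(y,0)$. Periodicity and (\ref{super}) with $y'=p/h$ now give (iii) for $|y-p/h|\ge1$. Harnack's inequality covers the remaining points.\eop

The interaction of several lobes depends on the distances $\rho_{jk}=\rho(p_j,p_k)$. By symmetry, all consecutive sites are at the same distance $D$.

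\stm{Lemma 3} {\em In both cases, $\rho_{jk}>D$ for distinct nonconsecutive sites, and $\rho_{13}<2D$. In case (b), $\rho_{15}=2D<\rho_{26}$, and the only shortest path between consecutive sites is the straight segment.}

\prf The metric is smooth and complete. Shortest paths therefore exist, have no corners, and do not branch.

In case (a), suppose $\rho_{13}=2D$. Then any shortest paths from $p_1$ to $p_2$ and from $p_2$ to $p_3$ join smoothly. So all paths of the first kind end, and all paths of the second kind start, with one and the same unit tangent. Reflection through the midpoint of $p_1p_2$ is a lattice symmetry. It shows that the paths of the first kind also start with this tangent. But rotation by $\pi/2$ maps them to paths of the second kind, a contradiction.

For the lower bound, let $\mathcal C$ be the closed curve formed by a shortest path from $p_1$ to $p_3$ and its reflection through the center of the square. It meets its rotation $R\mathcal C$. This is clear if $\mathcal C$ contains the center. Otherwise $\mathcal C$ winds an odd number of times around the center. If $R\mathcal C$ were disjoint from $\mathcal C$, then $\mathcal C$ would have odd winding number around the point of $R\mathcal C$ nearest to the center, and zero winding number around the farthest one. This contradicts the connectedness of $R\mathcal C$.

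At a common point $x$ we have $2\rho_{13}=\sum_j\rho(x,p_j)\ge2D$. Equality would force $\rho(x,p_j)=D/2$ for all $j$. A shortest path from $p_1$ would then branch at $x$ towards $p_2$ and $p_3$. Hence $\rho_{13}>D$.

In case (b) we use $V(x_1,x_2)\ge V(x_1,0)$. For a nonzero integer $m$ and real $s$ it gives
\begin{equation}
\label{axis}
\rho\big(0,(m,s)\big)\ge|m|\int_0^1\!\sqrt{V(x_1,0)}\,dx_1=|m|D.
\end{equation}
Equality holds only for $s=0$ and the straight path. This and its mirror image give every claim except $\rho_{13}<2D$, which follows from case (a) for the unit square.\eop

Let $U_j,Z_j$ be the translates of $U,Z$ to $y_j=p_j/h$. Define the couplings
\[
\kappa_{jk}=\ip{(-\Delta+V)U_j}{U_k}=\int f(hy,U_j^2)\,U_jU_k .
\]
They are positive and symmetric. By Harnack's inequality and Lemma~2(iii), $\kappa_{jk}$ is comparable to $U_k(y_j)$. Hence
\begin{equation}
\label{kappa}
U_jU_k\le C\kappa_{jk},\qquad \kappa_{jk}=e^{-[\rho_{jk}+o(1)]/h}.
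\end{equation}
Consecutive sites have a common coupling $\kappa$, and all other couplings are $O(\kappa e^{-c/h})$.

We write $\Ot(\kappa^m)$ for a quantity that is $O(\kappa^me^{\eta/h})$ for every $\eta>0$. This notation absorbs powers of $h$. By Lemma~2(ii) and the triangle inequality, $(U_j+|Z_j|)(U_k+|Z_k|)=\Ot(\kappa)$ in $L^1\cap L^\infty$ for $j\ne k$.

We now assemble the vortex. Put $\phi_j=i^{\,j}U_j$ and $\Phi=\sum_j\phi_j$. The phase, power, and position of a lobe are changed by
\[
a_j=i\phi_j,\qquad b_j=i^{\,j}Z_j,\qquad \tau_{j\nu}=i^{\,j}\,\nu\cdot\nabla U_j,
\]
where $\nu$ is a unit vector. For the moment, form $H$ and $A$ with any $\phi$ such that $\phi-\Phi=\Ot(\kappa)$ in $H^2$. Since $|B(\phi)-B(\phi_j)|\le C|\phi-\phi_j|$, we have in $L^2$
\begin{gather}
Ha_j=\Ot(\kappa),\qquad Hb_j=ia_j+\Ot(\kappa),\label{ab}\\
\begin{gathered}
H\tau_{j\nu}=O(h^2),\\
\ip{H\tau_{j\nu}}{\tau_{k\nu'}}=h^2[\beta\delta_{jk}\,\nu\cdot\nu'+o(1)].
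\end{gathered}\label{tau}
\end{gather}

Let $X$ be the real span of all $a_j,b_j$, and let $Y=(iX)^\perp$. The symplectic form $\Omega(u,v)=\ip{iu}{v}$ satisfies $\Omega(b_j,a_k)=\sigma\delta_{jk}+\Ot(\kappa)$, while $\Omega(a_j,a_k)$ and $\Omega(b_j,b_k)$ are $\Ot(\kappa)$. Hence $L^2=X\oplus Y$, and the projection $P_0$ onto $X$ along $Y$ is uniformly bounded. Since $\int U\nabla U=0$, we have $P_0\tau_{j\nu}=\Ot(\kappa)$.

Let $T$ be the span of the vectors $(1-P_0)\tau_{j\nu}$, and let $Y_1$ be its orthogonal complement in $Y$. We claim that
\begin{equation}
\label{coer}
\ip{Hv}{v}\ge
\begin{cases}
c\,\|v\|_{H^1}^2,& v\in Y_1\cap H^1,\\
c\,h^2\|v\|_{H^1}^2,& v\in Y\cap H^1.
\end{cases}
\end{equation}
By Lemma~1 and the usual constrained minimization argument~\cite{weinstein}, $L_+$ is coercive on $\{Q,\partial_1Q,\partial_2Q\}^\perp$ and $L_-$ is coercive on $Z_0^\perp$. Choose a partition $\sum_{j=0}^N\chi_j^2=1$ with $|\nabla\chi_j|^2=O(h)$. For $j\ge1$, let $\chi_j$ equal one on the disc $\mathcal D_j=\{|y-y_j|\le h^{-1/2}\}$ and vanish outside the doubled disc. Then
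\[
\ip{Hv}{v}=\sum_j\ip{H\chi_jv}{\chi_jv}+O(h)\|v\|^2.
\]
On the support of $\chi_0$ we have $H\ge-\Delta+\mu^2/2$. On the support of $\chi_j$, the operator $H$ acts on the real and imaginary parts of $i^{-j}\chi_jv$ as $L_+$ and $L_-$, up to $o(1)$. For $v\in Y_1$ these parts satisfy the above orthogonality conditions up to $o(1)\|v\|$. This proves the first line of (\ref{coer}). The second follows from the first and (\ref{tau}).

Now $A_Y=(1-P_0)A|_Y$ is invertible, with $\|A_Y^{-1}\|=O(h^{-2})$. Indeed, $A_Yv=F$ is equivalent to $\ip{Hv}{v'}=\ip{iF}{v'}$ for all $v'\in Y\cap H^1$, and (\ref{coer}) lets us apply the Lax--Milgram theorem. By (\ref{ab}) and the identity $\Omega(Au,v)=\ip{Hu}{v}=-\Omega(u,Av)$,
\begin{equation}
\label{block}
A=(A_X\oplus A_Y)+\Ot(\kappa).
\end{equation}
Here $A_Xb_j=a_j$ and $A_Xa_j=0$, and the error is a bounded operator on $L^2$.

To find the stationary state, we solve
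\begin{equation}
\label{ls}
-i\cF(\Phi+w)=\sum_jc_jb_j,\qquad \ip{w}{ib_j}=0
\end{equation}
for $(w,c_1,\dots,c_N)\in H^2\times\R^N$. By (\ref{block}), the linear part of this system has an inverse of norm $O(h^{-2})$. Expanding around the largest lobe at each point gives
\begin{equation}
\label{res}
|\cF(\Phi)|\le C\sum_{j\ne k}U_j^2U_k\le C\kappa\sum_jU_j.
\end{equation}
The contraction principle yields a solution of size $O(\kappa/h^2)$, unique in the ball of radius $h^3$.

The numbers $c_j$ vanish by symmetry. In case (a), the map $\cR v(y)=-iv(Ry)$ commutes with $\cF$ and shifts the indices of $\phi_j,a_j,b_j$ by one. By uniqueness, it fixes $\phi=\Phi+w$, and all $c_j$ are equal. The identity $\ip{-i\cF(\phi)}{\phi}=0$ then reads $c_1[4\sigma+o(1)]=0$.

In case (b), let $m_j$ be the reflection in the line through $0$ and $p_j$. The map $v(y)\mapsto(-1)^j\,\overline{v(m_jy)}$ fixes $\Phi$ and sends $b_{j+k}$ to $b_{j-k}$. It commutes with $\cF$ and anticommutes with $i$. Uniqueness gives $c_j=-c_j$. In both cases $\phi=\Phi+w$ is therefore stationary, and from now on $H$ and $A$ refer to this state.

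To verify that $\phi$ is a vortex, take $x$ on a shortest path from $p_j$ to $p_{j+1}$. Any other site $p_k$ is nonconsecutive to one of these two, say to $p_{j+1}$. By Lemma~3,
\[
\rho(x,p_k)\ge\rho_{k,j+1}-\rho(x,p_{j+1})\ge\rho(x,p_j)+c.
\]
Also, one of the two end points is within $D/2$ of $x$, while $w=\Ot(\kappa)$ uniformly. Lemma~2(ii) thus gives $\phi=i^{\,j}(U_j+iU_{j+1})[1+o(1)]$ along the path. The field does not vanish there, and its phase grows by $\pi/2+o(1)$. The charge is $N/4$.

Next, we reduce stability to a count of negative directions.

\stm{Lemma 4} {\em If the form of $H$ is negative definite on a subspace of dimension $2N-1$, then $\phi$ is linearly stable.}

\prf On the circle $|\lambda|=h^3$, the resolvent of the complexification of $A_X\oplus A_Y$ is $O(h^{-6})$ from $L^2$ to $H^2$. By (\ref{block}), the Riesz projection $P$ of $A$ for this circle exists, has rank $2N$, and satisfies $P-P_0=\Ot(\kappa)$ from $L^2$ to $H^2$. Hence the second bound in (\ref{coer}) also holds on $\ker P$.

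The circle is invariant under $\lambda\mapsto\bar\lambda$ and $\lambda\mapsto-\lambda$. So $P$ is real, and $\Omega(Pu,v)=\Omega(u,Pv)$. It follows that ${\rm ran}\,P$ and $\ker P$ are orthogonal for the form of $H$.

The form therefore has at least $2N-1$ negative directions on ${\rm ran}\,P$. This space also contains the null vector $i\phi$. Thus the form is negative semidefinite on it, with kernel $\R i\phi$. The quantity
\[
\ip{H(1-P)v}{(1-P)v}-\ip{HPv}{Pv}
\]
is conserved by $e^{tA}$. For fixed $h$ it is equivalent to the squared $H^1$ distance from $v$ to $\R i\phi$. This proves (\ref{stable}).\eop

The vectors $b_j$ supply $N$ negative directions, because $\ip{Hb_j}{b_k}=-\sigma\delta_{jk}+\Ot(\kappa)$. The other $N-1$ must come from the relative phases. To find them we need the sharper bound
\begin{equation}
\label{wsharp}
\|w\|_{H^2}=O(\kappa).
\end{equation}

It holds because neighbors in quadrature exert no first-order force on a lobe. On $\mathcal D_j$ we have $\cF(\Phi)=-B(\phi_j)\sum_{k\ne j}\phi_k+\Ot(\kappa^2)$. The terms with $k=j\pm1$ are pointwise orthogonal to $\tau_{j\nu}$, and the others are $O(\kappa e^{-c/h})$. Outside $\mathcal D_j$ we use (\ref{res}) and the decay of $\tau_{j\nu}$. Together these give $\ip{\cF(\Phi)}{\tau_{j\nu}}=O(h^2\kappa)$.

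Now $Hw=-\cF(\Phi)+\Ot(\kappa^2)$. Pairing with $b_j$ gives $\ip{w}{ia_j}=O(\kappa)$, so $P_0w=O(\kappa)$ by (\ref{ls}). By (\ref{ab}), $HP_0w$ is orthogonal to $Y$ up to $\Ot(\kappa^2)$. Write $(1-P_0)w=w_T+w_1$ with $w_T\in T$ and $w_1\in Y_1$. Pair the equation with each of these vectors and use (\ref{tau}) and (\ref{coer}). We find
\[
\|w_T\|\le C(\|w_1\|+\kappa),\quad \|w_1\|\le C(h^2\|w_T\|+\kappa).
\]
Thus $\|w\|=O(\kappa)$, and ellipticity gives (\ref{wsharp}). With (\ref{kappa}), this also gives
\begin{equation}
\label{Ha}
Ha_j=-[B(\phi)-B(\phi_j)]a_j=O(\kappa)\quad\text{in }L^2.
\end{equation}

For $\xi\in\R^N$, put $a_\xi=\sum\xi_ja_j$ and $b_\xi=\sum\xi_jb_j$. Let $\theta_{jk}=\pi(j-k)/2$. The energy of a phase perturbation is
\begin{gather}
\ip{Ha_\xi}{a_\xi}=\sum_{j<k}\kappa_{jk}\cos\theta_{jk}\,(\xi_j-\xi_k)^2+O(\Lambda)|\xi|^2,\label{phase}\\
\Lambda=\kappa^2+\sum_{j\ne k}\int U_j^2U_k^2=\Ot(\kappa^2).\nonumber
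\end{gather}
To see this, take $j\ne k$. Each of the three operators $-\Delta+V$, $B(\phi_j)$ and $B(\phi_k)$ has the matrix element $\kappa_{jk}\cos\theta_{jk}$ between $a_j$ and $a_k$. Since $B$ is smooth and vanishes to second order at zero,
\begin{multline*}
|B(\Phi)-B(\phi_j)-B(\phi_k)|\\
\le CU_jU_k+C\Big(\sum_mU_m\Big)\sum_{l\ne j,k}U_l.
\end{multline*}
After multiplication by $U_jU_k$, the right side is at most $C\sum_{l\ne m}U_l^2U_m^2$. Replacing $\Phi$ by $\phi$ costs $O(\kappa^2)$, by (\ref{kappa}) and (\ref{wsharp}). Hence $\ip{Ha_j}{a_k}=-\kappa_{jk}\cos\theta_{jk}+O(\Lambda)$. The diagonal elements follow from $H\sum_ka_k=-H(iw)$, which shows that each row of this matrix sums to $O(\kappa^2)$. This proves (\ref{phase}).

The nearest-neighbor terms of (\ref{phase}) vanish, which is why these vortices are marginal. We shall use the following observation. Suppose $v_\xi$ depends linearly on $\xi$ in some subspace, and
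\begin{equation}
\label{crit}
\|Hv_\xi\|\le C\kappa|\xi|,\qquad \ip{Hv_\xi}{v_\xi}\le-\Theta|\xi|^2,
\end{equation}
where $\Theta/\kappa^2\to\infty$. Then the energy of $v_\xi+b_\zeta$ is at most $-\Theta|\xi|^2+C\kappa|\xi||\zeta|-\sigma|\zeta|^2/2$. It is thus negative definite in $(\xi,\zeta)$.

We can now treat the four-lobe vortex. The operator $H$ commutes with $\cR$. It therefore preserves the three mutually orthogonal subspaces on which $\cR=1$, $\cR^2=-1$ and $\cR=-1$.

The first contains the negative direction $\sum_jb_j$. The second contains $a_\xi$ and $b_\xi$ whenever $\xi_{j+2}=-\xi_j$. For such $\xi$, Eq.~(\ref{phase}) gives
\[
\ip{Ha_\xi}{a_\xi}=[-2\kappa_{13}+\Ot(\kappa^2)]\,|\xi|^2.
\]
Since $\rho_{13}<2D$, condition (\ref{crit}) holds with $v_\xi=a_\xi$ and $\Theta=\kappa_{13}$. This gives four negative directions.

The third subspace contains the alternating phase mode, whose sign is not determined by (\ref{phase}). Here an exact identity replaces the expansion. The vortex of opposite charge satisfies $\cR\bar\phi=-\bar\phi$, and it is annihilated by the real operator $-\Delta+g(hy,|\phi|^2)$. For complex $\alpha\ne0$, therefore,
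\[
\ip{H(\alpha\bar\phi)}{\alpha\bar\phi}=-2\int f_s\,[{\rm Re}(\alpha\bar\phi^2)]^2<0.
\]
The inequality is strict because the phase of $\phi$ winds along the contour. This gives two more negative directions. The total is seven, and Lemma~4 proves linear stability in case (a).

For the nonlinear statement, take $v$ with $\cR v=v$, orthogonal to $\phi$ and $i\phi$. The part of ${\rm ran}\,P$ fixed by $\cR$ is spanned by $P\sum a_j$ and $P\sum b_j$. The form $\Omega$ is nondegenerate on this plane, which contains both $Pv$ and $i\phi$. Since $\Omega(Pv,i\phi)=\ip{v}{\phi}=0$, the vector $Pv$ is a multiple of $i\phi$. Positivity on $\ker P$ then shows that $H$ is coercive in $H^1$ on all such $v$.

Equation~(\ref{nls}) is globally well posed in $H^1$ and preserves the power, the Hamiltonian, and the symmetry class. Coercivity of the second variation on $\{\phi,i\phi\}^\perp$ is the standard sufficient condition for orbital stability~\cite{weinstein,gss}. This completes case (a).

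Finally, we turn to the double-charge vortex. By (\ref{kappa}) and Lemma~3,
\[
\kappa_{15}=o(\kappa_{13}),\qquad \kappa_{26}=o(\kappa^2).
\]
The only positive terms of the sum in (\ref{phase}) come from opposite sites. Those for opposite corners are $o(\kappa^2)|\xi|^2$. Those for opposite midpoints are absorbed by the negative terms $-\kappa_{13}(\xi_j-\xi_{j+2})^2$ with odd $j$.

Moreover, $\Lambda=o(\kappa^2/h^2)$. Indeed, for consecutive sites, consider the points $x$ within distance $\delta$ of the segment joining them. In the variable $y$ this set has area $O(\delta/h^2)$, and $U_jU_k\le C\kappa$ on it. By Lemmas~2(ii) and 3, the rest of the plane contributes $o(\kappa^2)$ to $\int U_j^2U_k^2$. The same holds for the whole integral when the sites are nonconsecutive. Since $\delta$ is arbitrary, the claim follows. We conclude that
\begin{equation}
\label{upper}
\ip{Ha_\xi}{a_\xi}\le o(\kappa^2/h^2)\,|\xi|^2.
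\end{equation}

A phase perturbation takes the neighbors out of quadrature, and they begin to push the lobes. The next lemma shows that this force has the full size $\kappa$.

\stm{Lemma 5} {\em For consecutive sites in case (b),
\begin{equation}
\label{force}
\int(f+2f_sU_j^2)\,U_k\nabla U_j\,dy=\gamma\kappa\,(p_j-p_k),
\end{equation}
where $f,f_s$ are evaluated at $(hy,U_j^2)$. The number $\gamma$ is the same for all such pairs, and $c\le\gamma\le C$.}

\prf The direction of the integral and the equality of the coefficients follow from the lattice symmetries. The upper bound follows from (\ref{kappa}). For the lower bound we may take $p_k=0$ and $p_j=e=(1,0)$. We first show that on the line $x_1=1$ the function $U$ is largest at $x=e$.

Let $U^*$ be the reflection of $U$ in the line $x_2=1/2$. It solves the same equation and is uniformly small below that line. Wherever $U<U^*$ in that half-plane, both functions are small, so $[-\Delta+V+o(1)](U-U^*)=0$ there. The maximum principle gives $U\ge U^*$. Hence $\partial_2U\le0$ on the line $x_2=1/2$.

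Also, $\partial_2U=0$ on $x_2=0$, and (\ref{dU}) gives $M\partial_2U\le0$ in the strip between the two lines. The positive part of $\partial_2U$ in this strip thus vanishes on the boundary, and the form of $M$ is nonpositive on it.

However, $M$ is positive definite on functions odd in $y_2$. Indeed, $M\ge L_+-Ch^2$ shows that $M\ge c$ on those orthogonal to $\partial_2U$, and Lemma~2(i) controls the remaining direction and the cross terms. Taking the odd extension, we conclude that $\partial_2U\le0$ in the strip. On the part $|x_2|\ge1/2$ of the line $x_1=1$, the function $U$ is exponentially smaller than $U(e/h)$, by (\ref{axis}) and Lemma~2(ii). So the maximum on that line is at $x=e$.

Fix $0<m<\mu$. In the half-plane $x_1\ge1$ we have $g(hy,U^2)\ge m^2$. The maximum principle gives
\[
U(y)\le U(e/h)\exp[-m(y_1-1/h)]
\]
there, with equality at $y=e/h$. Hence $\partial_1U\le-mU$ at that point.

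By Harnack's inequality, any sequence $h\to0$ has a subsequence along which $U(e/h+y)/U(e/h)$ converges in $C^1_{\rm loc}$. The limit $u_*$ is positive and satisfies
\[
\Delta u_*=\mu^2u_*,\qquad u_*(0)=1,\qquad \partial_1u_*(0)\le-\mu.
\]
Lemma~2(iii) gives $u_*Q\le C$ and justifies dominated convergence. With $\Psi=f(0,Q^2)Q$, we obtain
\[
\gamma\to\frac{\int u_*\,\partial_1\Psi}{\int u_*\Psi}
=-\frac{\int\Psi\,\partial_1u_*}{\int\Psi u_*}=-\partial_1u_*(0)\ge\mu.
\]
For the last equality, note that $\Psi$ is radial. The circular mean of any solution of $\Delta u=\mu^2u$ is $u(0)$ times a fixed function of the radius, and this applies to both $u_*$ and $\partial_1u_*$.\eop

At each corner $p_j$ (even $j$), let $\tau_j^\pm$ be $\tau_{j\nu}$ with $\nu=p_{j\pm1}-p_j$. These two directions are perpendicular. For $k\ne j$, Eq.~(\ref{Ha}) and localization to $\mathcal D_j$ give
\[
\ip{Ha_k}{\tau_j^\pm}=-\ip{B(\phi_j)a_k}{\tau_j^\pm}+o(\kappa).
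\]
We have $a_{j\pm1}=\mp i^{\,j}U_{j\pm1}$. By Lemma~5 and (\ref{kappa}), the right side is $\mp\gamma\kappa+o(\kappa)$ for $k=j\pm1$, and it is $o(\kappa)$ for every other $k\ne j$. The sum of $\ip{Ha_k}{\tau_j^\pm}$ over all $k$ equals $-\ip{iw}{H\tau_j^\pm}=O(h^2\kappa)$, which determines the term $k=j$. Therefore
\begin{equation}
\label{cross}
\ip{Ha_\xi}{\tau_j^\pm}=\mp\gamma\kappa\,(\xi_{j\pm1}-\xi_j)+o(\kappa)|\xi|.
\end{equation}

We let the corner lobes yield to these forces, and set
\[
v_\xi=a_\xi+\frac{\gamma\kappa}{\beta h^2}\sum_{j\ {\rm even}}\sum_\pm\pm(\xi_{j\pm1}-\xi_j)\,\tau_j^\pm .
\]
By (\ref{tau}) and (\ref{Ha}), $\|Hv_\xi\|\le C\kappa|\xi|$. Each of the eight links of the ring has exactly one end at a corner. Hence (\ref{tau}), (\ref{upper}) and (\ref{cross}) give
\begin{equation}
\label{main}
\ip{Hv_\xi}{v_\xi}\le-\frac{\kappa^2}{h^2}\Big[\frac{\gamma^2}{\beta}\sum_{j=1}^8(\xi_{j+1}-\xi_j)^2-o(1)|\xi|^2\Big].
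\end{equation}
On the seven-dimensional space $\sum\xi_j=0$, condition (\ref{crit}) holds with $\Theta=c\kappa^2/h^2$. Together with the eight vectors $b_j$, this gives fifteen negative directions. Lemma~4 proves case (b), and the proof of the Theorem is complete.

Equation~(\ref{main}) explains the disagreement with the DNLS equation. That model describes a nonlinearity that is weak compared with the lattice, so its lobes are rigid, and it decides the stability of the double-charge vortex at order $\kappa^2$~\cite{pkf}. In the regime (\ref{range}) at large bias, each lobe is a narrow soliton held in its well with a small stiffness $\beta h^2$. A force of order $\kappa$ then changes the energy by an amount of order $\kappa^2/h^2$. This exceeds the second-order terms of the discrete model by a factor proportional to $V_0$, and it has the stabilizing sign for every relative phase.

In conclusion, we have proved that the off-site vortex of Ref.~\cite{neshev}, every other four-lobe square vortex, and the compact eight-lobe vortex of charge two exist and are linearly stable in the continuous photorefractive model. This holds for every lattice intensity, however weak, and every $E$ in the range (\ref{range}), once the bias is large enough. The proof does not give a numerical value of the required bias, so it does not certify a particular experiment. For perturbations that break the fourfold symmetry, and for charge two, the stability is linear. The phase modes carry negative energy, and a slow nonlinear instability through radiation~\cite{kps} is not excluded. The result suggests that a double-charge vortex can be sought in an ordinary square lattice, without a defect or a modified contour, by raising the bias until the lobes are narrow compared with the lattice period.

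\end{document}
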